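\documentclass[aps,amsmath,amssymb]{revtex4}
\begin{document}
\title{Vortex knots and vortex knot-on-line of arbitrary type on solitons in nonlocal nonlinear media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perturbed optical solitons surround themselves with closed lines of phase dislocation. Simulations have revealed vortex rings, rings threaded by a vortex line, and some simple knots. We prove that in media with thermal or Gaussian nonlocal response there is no topological restriction on these structures. For any nodeless soliton or vortex soliton, any finite propagation distance, and any oriented link placed around the beam axis, an arbitrarily small perturbation of the input creates this link and no other vortex apart from the axial ones. For solitons with rings the same holds away from their dark cylinders. The smallest perturbation that creates the link at a large distance $r$ from the axis has size $\exp[-\sqrt{\Lambda}\,r+o(r)]$, where $\Lambda$ is the propagation constant, whatever the link type. We also show that a generic localized beam contains every link in every interval of propagation.
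\end{abstract}
\maketitle

\section{Introduction}

A monochromatic light field vanishes along curves in space, and its phase circulates around them \cite{Nye}. These optical vortices can close into loops, which may be linked or knotted. In a self-focusing medium a straight vortex line can be carried by a self-trapped beam, the vortex soliton. Such a beam breaks up in a Kerr medium, but a sufficiently nonlocal response stabilizes it \cite{YZK,Briedis,YLP}. Nonlocal media are therefore a natural place to ask which three-dimensional vortex structures a soliton can support.

Knotted vortices are best understood in linear optics. Torus knots were constructed by Berry and Dennis \cite{BD}, and isolated knots were produced in laser beams in Ref.~\cite{Dennis}. Bode \cite{Bode} gave explicit paraxial beams whose zero sets contain any chosen knot with up to eight crossings, and noted that known existence arguments can be adapted to all knots. Enciso and Peralta-Salas \cite{EP} proved a global approximation theorem for the linear Schr\"odinger equation. They used it to realize arbitrary vortex reconnections in the three-dimensional Gross--Pitaevskii equation, in a regime close to the linear one. These general constructions prescribe a part of the zero set, and they do not involve a self-trapped beam.

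For solitons, Desyatnikov, Buccoliero, Dennis and Kivshar \cite{DBDK} found numerically that rings, links and knots nucleate around a perturbed fundamental soliton in a saturable medium. They traced the effect to the phase that accumulates between the peak and the tail. Biloshytskyi \emph{et al.} \cite{BOKDY} computed solitons with rings in a thermal medium. For a Gaussian response they found in simulations that a stretched soliton generates a sequence of vortex rings, and that a stretched vortex soliton generates a ring-on-line complex, an optical analog of a Hopfion. Recent analytical work on vortex rings uses a linear model, a Gaussian beam superposed with a plane wave \cite{D23,KFD}. To our knowledge, it has not been determined which vortex configurations can occur near a soliton.

Here we show that all links occur, in every position relative to the axial vortex line, for both response functions and at any degree of nonlocality. For nodeless solitons we determine the \emph{entire} zero set of the nonlinear field over any given finite distance. We also find the sharp exponential size of the required perturbation. As in Ref.~\cite{EP}, we build an approximate field with transversal zeros and then correct it to an exact solution. The main new step is to attach a weak knotted beam to the soliton tail in such a way that the phase mismatch identified in Ref.~\cite{DBDK} creates no further vortices. All results are analytical.

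\section{Solitons and their perturbations}

The envelope $\Psi(x,z)$, with $x=(x_1,x_2)$ and polar coordinates $(r,\varphi)$, obeys the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\partial_z\Psi+\Delta\Psi+\mathcal N(\Psi)=0,\qquad
\mathcal N(\Psi)=\theta\Psi,\qquad \theta=K*|\Psi|^2 ,
\end{equation}
where $\Delta$ is the transverse Laplacian. In a thermal medium $K$ is the Green's function of $\alpha^2-\Delta$. For the Gaussian response $K=(\alpha^2/\pi)e^{-\alpha^2r^2}$. The parameter $\alpha>0$ is arbitrary. We use only that $K$ is real and radial, that $\int\langle x\rangle^j|K|\,d^2x<\infty$ for all $j$, and that $|\hat K(\xi)|\le C\langle\xi\rangle^{-2}$. Here $\langle x\rangle=(1+|x|^2)^{1/2}$.

Besides the Sobolev spaces $H^q$ we need the space $C_b^q$ of functions with bounded continuous derivatives up to order $q$, and the space $\Sigma^q$ with norm
$$
\|u\|_q=\sum_{|\beta|+|\gamma|\le q}\|x^\beta\partial^\gamma u\|_{L^2}.
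$$
The following facts are standard for $q\ge2$. The spaces $H^q$ and $\Sigma^q$ are algebras, and multiplication by a $C_b^q$ function is bounded on them. So is $e^{iz\Delta}$, uniformly for bounded $z$. Convolution with $K$ is bounded on all three spaces. Finally, $\langle x\rangle^{q-2}|u(x)|\le C\|u\|_q$.

Inputs that lie in every $H^q$ give smooth solutions for all $z$. Indeed, $\int\theta|\Psi|^2\le C\|\nabla\Psi\|_{L^2}\|\Psi\|^3_{L^2}$, so the conserved power and Hamiltonian bound $\Psi$ in $H^1$ and hence $\theta$ in $H^2$. Since $K$ gains two derivatives, Gronwall's inequality bounds the $H^q$ norms successively on finite intervals. It then bounds the $\Sigma^q$ norms, so Schwartz inputs remain Schwartz.

Approximate solutions are corrected as follows. Fix $Z>0$ and let $Y$ be $H^q$ or $\Sigma^q$, with $q\ge2$. Let $U(\cdot,z)\in H^q$ be smooth and bounded in $C^q_b$ for $|z|\le Z$, with residual $E=i\partial_zU+\Delta U+\mathcal N(U)$. The error $w=\Psi-U$ satisfies
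$$
i\partial_zw+\Delta w=-E-[\mathcal N(U+w)-\mathcal N(U)].
$$
By the facts above, the bracket is locally Lipschitz in $w\in Y$ and has norm at most $C(\|w\|_Y+\|w\|_Y^3)$. This does not require $U\in Y$. Duhamel's formula and Gronwall's inequality give
\begin{equation}\label{comp}
\sup_{|z|\le Z}\big(\|w\|_Y+\|\partial_zw\|_{H^{q-2}}\big)\le C\sigma,\qquad
\sigma=\|w(0)\|_Y+\sup_{|z|\le Z}\|E\|_Y,
\end{equation}
whenever $\sigma\le\sigma_0$. The constants $C$ and $\sigma_0>0$ depend only on $K$, $Z$, $q$ and the $C_b^q$ bound on $U$. For $q\ge4$, Eq.~(\ref{comp}) controls $w$ in $C^1$ with respect to $(x,z)$.

By a soliton we mean any nonzero solution
$$
\Phi(x,z)=\Phi_0(x)e^{i\Lambda z},\qquad \Phi_0=\psi(r)e^{im\varphi}\in H^1,\qquad \Lambda=k^2,\quad k>0,
$$
with real $\psi$. We take the soliton as given and do not assume that it is stable. Elliptic regularity puts $\Phi_0$ in every $H^q$, and $\theta\to0$ at infinity. Thus $y=\sqrt r\,\psi$ solves $y''=[k^2+o(1)]y$. By the Poincar\'e--Perron theorem \cite{Hartman}, a nontrivial solution of such an equation is eventually nonzero and has $y'/y\to\pm k$. Finite power selects the lower sign. After choosing the sign of $\psi$, we have for some $r_*$
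\begin{equation}\label{tail}
\psi'/\psi\to-k\quad(r\to\infty);\qquad \psi>0,\quad k/2\le-\psi'/\psi\le3k/2\quad (r\ge r_*).
\end{equation}
By interpolation, $\Phi_0$ and $\theta$ are Schwartz functions. Near the axis the regular solution of the radial equation has the form $\Phi_0=(x_1\pm ix_2)^{|m|}a(r^2)$, with $a$ smooth and $a(0)\ne0$. The profile has a finite number $n\ge0$ of nodes in $r>0$. The \emph{dark set} of $\Phi$ consists of the $n$ nodal cylinders and, if $m\neq0$, the axis.

\section{Vortex knots and vortex knot-on-line}

We call a vortex line \emph{regular} if the three-dimensional vector $\nabla{\rm Re}\,\Psi\times\nabla{\rm Im}\,\Psi$ does not vanish on it. Such a line has unit charge and is oriented by this vector. A link is a nonempty finite union of disjoint smooth closed curves. The main result is the following.

\medskip
\emph{Fix a soliton $\Phi$, a distance $Z>0$ and an integer $N\ge2$. Let $L$ be an oriented link in $\mathcal D=\{(X,z):X\ne0,\ |z|<Z\}$, let $d=\min_L|X|$, and let $\delta>0$ be small. For every sufficiently large $R$, Eq.~(\ref{nls}) has a smooth solution $\Psi=O(r^{-N})$ with these properties in the slab $|z|\le Z$.}

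\emph{(i) It satisfies $\|\Psi-\Phi\|_{H^2}\le e^{-k(d-\delta)R}$ for every $z$.}

\emph{(ii) Its zeros farther than $\delta$ from the dark set of $\Phi$ form a regular link. In the coordinates $(X,z)=(x/R,z)$, this oriented link is the image of $L$ under an isotopy of $\mathcal D$ that moves points by less than $\delta$.}

\emph{(iii) If $m\ne0$, its zeros within $\delta$ of the axis form exactly $|m|$ regular lines. Each meets every transverse plane once and is exponentially close to the axis as $R\to\infty$.}

\emph{Conversely, for large $R$ every solution with property (ii) has $\|\Psi(0)-\Phi_0\|_{H^2}\ge e^{-k(d+2\delta)R}$.}
\medskip

For $n=0$, properties (ii) and (iii) list all zeros in the slab. Coaxial circles give vortex rings ($m=0$) and ring-on-line complexes ($m=1$) of the kind seen in Ref.~\cite{BOKDY}, now with any number of rings, any spacing and any senses of circulation. More generally, an unknotted component of any link can be taken as the axis, closed at infinity. The line of a single-charge vortex soliton can thus be one component of a Whitehead link or of the Borromean rings. If $L$ lies in $z>0$ and $n=0$, the input has no off-axis vortex, and the whole link nucleates during propagation.

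The converse follows at once from Eq.~(\ref{comp}) with $U=\Phi$ and $Y=H^2$. At a zero of $\Psi$ with $r\ge r_*$ we have $|\Psi-\Phi|=\psi(r)$, and therefore
\begin{equation}\label{cost}
\|\Psi(0)-\Phi_0\|_{H^2}\ge c\,\psi(r)=e^{-kr+o(r)}.
\end{equation}
Property (ii) supplies a zero with $(d-\delta)R\le r\le(d+\delta)R$.

The rest of this section constructs $\Psi$. All estimates are uniform for $|z|\le Z$, and constants do not depend on $R$. We write $O(R^{-\infty})$ for a quantity that is $O(R^{-j})$ for every $j$, and we set $\varepsilon=R^{-2}$. We use the operator $T_z=e^{(1+iz)\Delta}$, which is convolution with
$$
\Gamma_z(y)=\frac{1}{4\pi(1+iz)}\exp\Big[-\frac{|y|^2}{4(1+iz)}\Big].
$$
For bounded $g$, the field $T_zg$ solves the free paraxial equation. Unlike the Fresnel kernel, $\Gamma_z$ and its derivatives are bounded by $Ce^{-c|y|^2}$. Its moments follow from
\begin{equation}\label{mom}
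\int\Gamma_z(y)e^{\xi\cdot y}\,d^2y=e^{(1+iz)\xi\cdot\xi}.
\end{equation}

\medskip
\emph{Transverse profile of the link.}
We first move $L$ by less than $\delta/2$ into a convenient position. A generic perturbation makes its projection $D$ on the $X$ plane an immersed curve with finitely many transverse double points. A deformation of the plane near each crossing, followed by a small change of heights, makes the two strands there straight, horizontal and perpendicular. Let $h$ be the height of $L$ above a branch of $D$, and let $\nu$ be the unit normal pointing to the left of that branch. Choose
$$
d-\delta<b<b_1<b_2<\min_D|X|,\qquad B>\max_D|X| .
$$
Surround the crossings by small disjoint discs. In each disc use Cartesian coordinates $s_1,s_2$ in which the $j$th strand is $s_j=0$, $z=h_j$, with $\nu=\nabla s_j$. Here $h_1\ne h_2$. Put $f(s)=s+s^2$. Formulas prescribed in these discs are understood to hold in a neighborhood of their closures.

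The regions of the plane cut out by $D$ can be given signs in a checkerboard pattern. Patching local defining functions with these signs gives a smooth real function $F_0$ with zero set $D$, and with $\nabla F_0\ne0$ on $D$ away from the crossings. We can arrange that $F_0=\pm f(s_1)f(s_2)$ in the discs, $F_0=1$ for $|X|\le b_2$, and $|F_0|=|X|^{-N}$ for $|X|\ge B$.

In the discs $\Delta F_0=2\partial_\nu F_0$ on $D$. Hence there is a smooth real function $S$, supported in $b_2<|X|<B$ and zero in the discs, such that $\partial_\nu S=1-\Delta F_0/(2\partial_\nu F_0)$ on the remaining arcs of $D$. The function $F=e^SF_0$ keeps all the listed properties and also satisfies
\begin{equation}\label{F}
\Delta F=2\partial_\nu F\quad\text{on }D.
\end{equation}

Next choose a smooth function $\omega(X)$ with $|\omega|=1$ for $|X|\ge b$. We require it to be constant in each disc and equal to $e^{im\varphi}$ for $b\le|X|\le b_2$ and for $|X|\ge B$. Set $Q=\omega^{-1}\Delta(\omega F)$ for $|X|\ge b$. Since $\omega^{-1}\nabla\omega$ is imaginary there, Eq.~(\ref{F}) gives
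\begin{equation}\label{Q}
{\rm Re}\,Q=2\partial_\nu F\quad\text{on }D .
\end{equation}
Take smooth functions $G$ and $H$, supported in $b_2<|X|<B$, such that $G=(1+ih)Q$ on $D$ and, in the discs,
$$
G=\pm2\big[(1+ih_1)f(s_2)+(1+ih_2)f(s_1)\big],\qquad H=\pm4(1+ih_1)(1+ih_2).
$$
The two conditions on $G$ agree because $Q=\pm2[f(s_1)+f(s_2)]$ in the discs. The profile is
\begin{equation}\label{A}
A(X)=\omega\,(F-\varepsilon G+\varepsilon^2H).
\end{equation}
In each disc it factorizes as $A=\pm\omega\prod_{j=1,2}[f(s_j)-2\varepsilon(1+ih_j)]$.

\medskip
\emph{Zeros of the broad beam.}
In the coordinates $X=x/R$, the free beam $T_z[A(\cdot/R)]$ is
$$
u(X,z)=\int\Gamma_z(y)A(X-y/R)\,d^2y .
$$
Let $\Omega=\{b_1\le|X|\le B,\ |z|\le Z\}$, and let $v$ be any smooth field with
\begin{equation}\label{tol}
\|v-u\|_{C^1(\Omega)}=O(\varepsilon^4).
\end{equation}
We claim that for large $R$ the zeros of $v$ in $\Omega$ form a regular link that converges to $L$ in $C^1$, with the same orientation.

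Taylor's formula and Eq.~(\ref{mom}) give $v/\omega=F+\varepsilon[(1+iz)Q-G]+O(\varepsilon^2)$ in $C^1$. Therefore
\begin{equation}\label{lim1}
\big({\rm Re}(v/\omega),\ \varepsilon^{-1}{\rm Im}(v/\omega)\big)
=\big(F,\ {\rm Im}[(1+iz)Q-G]\big)+O(\varepsilon)
\end{equation}
in $C^1$. The first component of the limit vanishes exactly over $D$. There the second equals $2(z-h)\partial_\nu F$, by Eq.~(\ref{Q}). So outside the concentric discs of half the radius, the limit vanishes exactly on $L$ and has rank two on $L$.

In the discs of three quarters of the radius we may replace $A$ by its polynomial form. The error is $O(R^{-\infty})$, because $\Gamma_z$ has Gaussian decay. The two factors depend on perpendicular coordinates and evolve independently, so
$$
v=\pm\omega f_1f_2+O(\varepsilon^4),\qquad f_j=f(s_j)+2i\varepsilon(z-h_j),
$$
in $C^1$. Where $|z-h_2|>|h_1-h_2|/3$ we have $|f_2|\ge c\varepsilon$, and thus $1/f_2=O(\varepsilon^{-2})$ in $C^1$. The function $\tilde v=\pm v/(\omega f_2)$ then equals $f_1+O(\varepsilon^2)$, and
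\begin{equation}\label{lim2}
\big({\rm Re}\,\tilde v,\ \varepsilon^{-1}{\rm Im}\,\tilde v\big)=\big(f(s_1),\ 2(z-h_1)\big)+O(\varepsilon)
\end{equation}
in $C^1$. This limit vanishes exactly on the first strand and has rank two there. Exchanging the indices covers the remaining values of $z$.

We have covered $\Omega$ by finitely many overlapping regions independent of $R$. In each, $v$ has the same zeros as a map that converges in $C^1$ to a rank-two defining map of $L$. By the implicit function theorem, every small normal disc of $L$ contains exactly one zero of $v$. These zeros form a regular link converging to $L$ in $C^1$, and by compactness there are no others. Multiplying a field by a nonvanishing function, or its imaginary part by a positive constant, does not change the orientation of its vortices. For the limits in Eqs.~(\ref{lim1}) and (\ref{lim2}) the orientation is that of $\nu\times\nabla(z-h)$, the prescribed direction of $L$. This proves the claim.

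Since $|\nabla A|\le C\langle X\rangle^{-N}$ everywhere, we also have
\begin{equation}\label{far}
|u|=|X|^{-N}\,[1+O(R^{-1})]\qquad(|X|\ge B).
\end{equation}

\medskip
\emph{Attachment to the soliton.}
The broad beam cannot simply be added to $\Phi$. The sum $\psi(r)e^{i\Lambda z}+\kappa$ of the tail and a flat background vanishes where $\psi=\kappa$ and $\Lambda z$ is an odd multiple of $\pi$. This is the ring-forming mechanism of Ref.~\cite{DBDK}. To suppress it, we reduce the logarithmic slope of the tail to zero slowly.

Fix a smooth function $0\le\chi\le1$ with $\chi(t)=1$ for $t\le0$ and $\chi(t)=0$ for $t\ge1$. Define $\rho=\psi$ for $r\le bR$ and
\begin{equation}\label{rho}
\frac{\rho'}{\rho}=\chi\Big(\frac{r-bR}{\ln R}\Big)\frac{\psi'}{\psi}\qquad(r\ge bR).
\end{equation}
For $r\ge bR+\ln R$ the function $\rho$ is a constant, which we call $\kappa$. By Eq.~(\ref{tail}),
\begin{equation}\label{kappa}
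\rho\ge\max(\psi,\kappa)\quad(r\ge r_*),\qquad R^{-2k}\psi(bR)\le\kappa\le\psi(bR),\qquad \kappa=e^{-kbR+o(R)}.
\end{equation}
Let $g=\Phi_0$ for $r\le bR$ and $g=\rho(r)A(x/R)$ for $r\ge bR$, and introduce the free wave
$$
W=e^{-\Lambda}\,T_z(g-\Phi_0).
$$
The function $g-\Phi_0$ vanishes for $r\le bR$. By Eqs.~(\ref{tail}) and (\ref{kappa}) it is bounded by $C\kappa R^M\langle x\rangle^{-N}$, where $M=N+2k$. Hence every derivative of $W$ obeys
\begin{equation}\label{W}
|\partial^\gamma W|\le C_\gamma\kappa R^M\langle x\rangle^{-N}\ \ \text{everywhere},\qquad
\partial^\gamma W=\kappa\,O(R^{-\infty})\ \ \text{for }r\le bR/2 .
\end{equation}

One more term is needed to resolve the axial vortex. Consider the linearized equation
$$
i\partial_z\eta+\Delta\eta+\mathcal N'(\Phi)\eta=0,\qquad
\mathcal N'(\Phi)\eta=(K*|\Phi|^2)\eta+2\,[K*{\rm Re}(\bar\Phi\eta)]\,\Phi .
$$
It has a Schwartz solution with $\eta(0,z)\ne0$ for all $|z|\le Z$. To see this, note that Schwartz data can be prescribed in any transverse plane. By compactness there are solutions $\eta_1,\dots,\eta_J$ whose values at $(0,z)$ span $\mathbb C$ over $\mathbb R$ for each $|z|\le Z$. The pairs $(t,z)\in\mathbb R^J\times[-Z,Z]$ with $\sum t_j\eta_j(0,z)=0$ form a manifold of dimension $J-1$. Its projection cannot cover $\mathbb R^J$, and any $t$ outside the projection gives the required $\eta=\sum t_j\eta_j$.

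We now set
\begin{equation}\label{U}
U=\Phi+W+\kappa\eta,
\end{equation}
and let $\Psi$ be the exact solution of Eq.~(\ref{nls}) with $\Psi(0)=U(0)$.

\medskip
\emph{Nonlinear correction.}
The residual of $U$ is $E=\mathcal N(U)-\mathcal N(\Phi)-\kappa\mathcal N'(\Phi)\eta$. We estimate it in $\Sigma^q$ with $q=N+2$. Expanding the cubic expression gives three kinds of terms.

The first is $\mathcal N'(\Phi)W$. By Eq.~(\ref{W}), the product of $W$ with a fixed Schwartz function is $\kappa\,O(R^{-\infty})$ in $\Sigma^q$: the first factor is small for $r\le bR/2$, and the second for $r\ge bR/2$. So $\|\mathcal N'(\Phi)W\|_q=\kappa\,O(R^{-\infty})$.

Terms of the second kind contain at least two factors taken from $W$ and $\kappa\eta$, and at least one Schwartz factor, $\Phi$ or $\eta$. Their norms are $O(\kappa^2R^{2M})$.

The last term is $\mathcal N(W)$. It and its derivatives are $O(\kappa^3R^{3M}\langle x\rangle^{-3N})$, since $K$ has finite moments. As $3N-q>1$, its norm is $O(\kappa^3R^{3M})$.

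Because $\kappa$ is exponentially small, altogether $\|E\|_q=\kappa\,O(R^{-\infty})$. Equation (\ref{comp}) then gives, for $w=\Psi-U$,
\begin{equation}\label{err}
\|w\|_{H^2}+\sup_x\big(\langle x\rangle^N|w|+|\nabla w|+|\partial_zw|\big)=\kappa\,O(R^{-\infty}).
\end{equation}
In particular $\|\Psi-\Phi\|_{H^2}\le C\kappa R^M=e^{-kbR+o(R)}$. This proves (i), since $b>d-\delta$. It remains to locate the zeros of $\Psi$ in three radial zones.

\medskip
\emph{The core, $r\le bR/2$.}
By Eqs.~(\ref{W}) and (\ref{err}), $\Psi=\Phi+\kappa[\eta+o(1)]$ in $C^1$. At distance at least $\delta$ from the dark set, Eq.~(\ref{tail}) gives $|\Phi|\ge ce^{-3kbR/4}\gg\kappa$, so there are no zeros.

Let $m\ne0$, and take $\delta$ smaller than the first nodal radius, if there is one. For $r\le\delta$ we have $|\Phi|\ge cr^{|m|}$, so every zero there has $r\le C\kappa^{1/|m|}$. With $x=\kappa^{1/|m|}y$,
$$
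\Psi/\kappa\ \longrightarrow\ a(0)e^{i\Lambda z}(y_1\pm iy_2)^{|m|}+\eta(0,z)
$$
in $C^1$ for bounded $y$. Since $\eta(0,z)\ne0$, the limit has exactly $|m|$ simple roots for each $z$. The implicit function theorem gives (iii).

\medskip
\emph{The transition zone, $bR/2\le r\le b_1R$.}
In and near this zone $g=\rho e^{im\varphi}$. Put $p(r)=k\chi((r-bR)/\ln R)$. By Eqs.~(\ref{tail}) and (\ref{rho}),
$$
g(x-y)/g(x)=\exp[p(r)\,y\cdot x/r]+o(1)
$$
as $R\to\infty$, uniformly for $x$ in the zone and for bounded $y$. For all $y$ this ratio is at most $Ce^{2k|y|}$ in modulus, because $|g(x')|\le C\rho(\max(|x'|,r_*))$ and $|\rho'/\rho|\le2k$ on $[r_*,\infty)$. The Gaussian decay of $\Gamma_z$ and Eq.~(\ref{mom}) therefore give
$$
T_zg=g\,\big[e^{(1+iz)p^2}+o(1)\big]
$$
uniformly in the zone. The same argument with $p=k$ gives $e^{-\Lambda}T_z\Phi_0=\Phi+o(\psi)$. We also have $\kappa\eta+w=o(\kappa)$ here, and $\psi,\kappa\le\rho$. Hence
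\begin{equation}\label{trans}
\Psi=e^{-\Lambda}\rho(r)e^{im\varphi}\big[e^{(1+iz)p(r)^2}+o(1)\big]\ne0 .
\end{equation}
The local propagation constant $p^2$ passes from $\Lambda$ to zero across the layer. The phase difference $\Lambda z$ is thus spread over the layer without any dislocation, even when it greatly exceeds $\pi$.

\medskip
\emph{The outer zone, $r\ge b_1R$.}
Choose $k'<k$ with $k'b_1>kb$. The fields $\Phi$ and $T_z\Phi_0$ and their first derivatives are $O(e^{-k'r})$, which is $O(\kappa e^{-cr})$ in this zone. The function $g-\kappa A(\cdot/R)$ is bounded and supported in $r\le bR+\ln R$. Its contribution to $W$ is therefore $O(e^{-cr^2})$, with derivatives. Using Eq.~(\ref{err}) and the rapid decay of $\eta$, we obtain
$$
v(X,z):=e^{\Lambda}\kappa^{-1}\Psi(RX,z)=u(X,z)+O(R^{-\infty})\,|X|^{-N},
$$
and the first derivatives of $v-u$ are $O(R^{-\infty})$. So Eq.~(\ref{tol}) holds, and the zeros in $\Omega$ form the required link. By Eq.~(\ref{far}) there are no zeros with $|X|\ge B$. This proves (ii) and completes the derivation.

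The pattern is structurally stable. Changing the input by at most $\kappa R^{-9}$ in $\Sigma^{N+2}$ changes $v$ by $O(\varepsilon^4)$ in $C^1$, and the conclusions in all three zones persist.

\section{Vortex knots in generic beams}

If additional vortices are allowed, a single beam can contain all links at once, and no special input is needed.

\medskip
\emph{There is a dense $G_\delta$ set of inputs in the Schwartz space $\mathcal S(\mathbb R^2)$ with the following property. For every oriented link $L$ in the complement of the axis, every open interval $I\subset\mathbb R$ and every $r_1>0$, the solution of Eq.~(\ref{nls}) has a regular vortex link in $\{r>r_1,\ z\in I\}$ that is isotopic to $L$ in the complement of the axis.}
\medskip

In particular, every soliton has arbitrarily small, rapidly decaying perturbations of this kind. This statement covers all propagation distances.

There are countably many isotopy classes of links, and it suffices to consider integer $r_1$ and intervals with rational endpoints. By Baire's theorem we need only show that the inputs realizing one triple $(L,I,r_1)$ form an open dense set. Choose $Z$ with $I\subset(-Z,Z)$. The set is open because a regular link survives $C^1$-small changes of the field, and Eq.~(\ref{comp}) with $Y=H^4$ gives continuous dependence in $C^1$.

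For density, let $\Phi$ now denote any solution with Schwartz input. Place $L$ at heights within $I$ and form the profile (\ref{A}) with $m=0$. Multiply it by a fixed cutoff that equals one for $b\le|X|\le B+1$ and is supported in $b/2\le|X|\le B+2$. This changes $u$ by $O(R^{-\infty})$ in $C^1(\Omega)$. With this new $A$, set
$$
W=R^{-j}\,T_z[A(\cdot/R)],\qquad U=\Phi+W,\qquad\Psi(0)=U(0),
$$
where $j\ge9$.

The wave $W$ is $O(R^{-j})$ in $C_b^4$ and $O(R^{1-j})$ in $H^4$. For $r\le bR/4$ it is $O(R^{-\infty})$, with derivatives. The parts of the residual that are linear, quadratic and cubic in $W$ therefore have $H^4$ norms $O(R^{-\infty})$, $O(R^{-2j})$ and $O(R^{1-3j})$. By Eq.~(\ref{comp}), $\Psi-U=O(R^{-2j})$ in $C^1$. Since $\Phi$ decays rapidly,
$$
R^j\Psi(RX,z)=u(X,z)+O(R^{1-j})\quad\text{in }C^1(\Omega).
$$
Thus Eq.~(\ref{tol}) holds, and for large $R$ the solution contains the link in $\{r>r_1,\ z\in I\}$. Finally, $W(0)$ is a Schwartz function with $\|W(0)\|_q=O(R^{q+1-j})$. Given $q$, we take $j>q+1$ and let $R\to\infty$. The norms $\|\cdot\|_q$ define the topology of $\mathcal S$, so the set is dense.

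\section{Summary and conclusions}

We have shown that vortex rings and ring-on-line complexes are the simplest members of an unrestricted family. In thermal and Gaussian nonlocal media, every oriented link, in any position relative to the axis, is created by an arbitrarily small perturbation of any soliton. For nodeless solitons, the link and the axial lines are the only vortices over the prescribed distance. To leading exponential order, the smallest perturbation depends only on the propagation constant and on the distance of the link from the axis. A generic beam, in the sense of Baire, contains all links in every interval of propagation.

The complete description of the zero set is limited to a finite, although arbitrary, distance. It uses an input with a power-law tail of arbitrarily high order, and for solitons with rings it leaves out thin neighborhoods of the dark cylinders. We have not analyzed the particular stretched input of Ref.~\cite{BOKDY}. The links lie in the dim tail of the beam, and Eq.~(\ref{cost}) shows that this is unavoidable for small perturbations away from the dark set. Placing them in the bright part of a soliton would require perturbations of finite amplitude.

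\end{document}
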